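\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Sharp rates for the diffusion approximation of\\ coarsely observed Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain in $\R^d$ with time step $h$ is recorded after every $k$th step, $n$ times in all. We bound the $L_1$-distance between the law of this record and the corresponding law for the limiting diffusion. Suppose that the dependence on the state is $\gamma$-H\"older, that the increments have $S\in(2,4]$ moments, and that $kh\le1$. Then the distance is at most a constant times
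$\sqrt{n/k}+\sqrt{nh^\gamma}+nk(k\log(en))^{-S/2}$.
Matching lower bounds show that this is the exact worst-case order, including the logarithm. The increments need not have smooth densities. Lattice chains are covered after the addition of uniform noise. This gives the Le Cam equivalence for Markov random walks that was anticipated by Konakov, Mammen and Woerner.
\end{abstract}

\section{Introduction}

This paper concerns a Markov chain that moves at the times $h,2h,\dots$ and is seen only at the times $kh,2kh,\dots,nkh$. Let $P_h$ be the law of the $n$ observations, and let $Q_h$ be the law of the limiting diffusion at the same times. Konakov, Mammen and Woerner \cite{KMW} proved that $\|P_h-Q_h\|_1\to0$ if $n/k\to0$. Their theorem is proved in dimension one. It requires six derivatives of the coefficients, a smooth innovation density with at least eight moments, and $C^{-1}k^{-\varkappa}<kh<C$ for some $\varkappa<1/5$.

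We determine the worst-case order of the distance in every dimension, for $\gamma$-H\"older coefficients and increments with $S\in(2,4]$ moments. For $kh\le1$ we prove
\begin{equation}\label{intro}
\|P_h-Q_h\|_1\le C\Big\{\sqrt{\frac nk}+\sqrt{nh^\gamma}+\frac{nk}{(k\log(en))^{S/2}}\Big\},
\end{equation}
and we show that none of the three terms can be improved. A version of the bound holds for all $n,k,h$. With Lipschitz coefficients and four moments it reads
\[
\|P_h-Q_h\|_1\le C(1+kh)\sqrt{n/k}.
\]
The constants are uniform over the models, so these are also bounds for the Le Cam distance between the Markov experiment and the diffusion experiment. For chains on a lattice, $P_h$ and $Q_h$ are singular. The introduction of \cite{KMW} expects that the experiments are nevertheless asymptotically equivalent. We prove this, with the same rate.

The closest later result that we know is due to Konakov, Kucher and Mammen \cite[Proposition 3]{KKM}. It allows any dimension and a H\"older diffusion coefficient, and it assumes innovation densities with five derivatives that decay with an order larger than $2d+6$. For time-homogeneous models it gives, in our notation, the bound
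\[
C(nkh)\;n\,\big\{k^{-1/2}+\log(ek)\,(kh)^{(\gamma-1)/2}h^{\gamma/2}\big\},
\]
which is small only if $n^2/k$ is small. Both \cite{KMW} and \cite{KKM} rest on the parametrix method for Markov chains of \cite{KM00,KM09}. Total variation at one fixed time is studied by Malliavin calculus in \cite{BR}. For independent summands with fewer than four moments, logarithmic factors like the one in \eqref{intro} occur in the entropic central limit theorem \cite{BCG}.

Our proof does not expand the density of the chain. It combines Lindeberg's telescoping sum with an induction on the number of steps, a classical device for Berry--Esseen bounds (see, for example, \cite{Bo}). All regularity is taken from the diffusion. The gain from $n$ to $\sqrt n$ comes from the orthogonality that is used in \cite{KMW}; see \cite{Cl} for a Hellinger version. Uniform smoothing of lattice data is standard in Le Cam theory \cite{Ca}, and so is the use of time analyticity in heat kernel theory \cite{Da}.

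We treat only time-homogeneous, bounded and uniformly elliptic coefficients, whereas \cite{KKM} permits time dependence. We do not revisit the second order result of \cite{KMW} for vanishing third moments.

\section{The main result}

Let $n,k\ge1$ be integers and let $0<h\le1$. Consider a Markov chain in $\R^d$,
\[
X_{l+1,h}=X_{l,h}+\sqrt h\,\zeta_{l+1},\qquad X_{0,h}=x_0 .
\]
Given $X_{l,h}=x$, the increment $\zeta_{l+1}$ has the law $q_x(dz)=q(x,z)\nu(dz)$, where $\nu$ is a $\sigma$-finite measure on $\R^d$ and $q$ is jointly measurable. The drift is included in $\zeta_{l+1}$. The law of $(X_{ik,h})_{1\le i\le n}$ is $P_h$. The law of $(Y_{ikh})_{1\le i\le n}$ is $Q_h$, where $Y$ is the weak solution of
\[
dY_s=m(Y_s)\,ds+a(Y_s)^{1/2}\,dW_s,\qquad Y_0=x_0 .
\]

We treat two cases together. In the \emph{lattice case}, $\nu$ is counting measure on $\Z^d$, $x_0\in\sqrt h\,\Z^d$, and $x\mapsto q_x$ is extended to be constant on the cells $\sqrt h\,(j+[-\frac12,\frac12)^d)$, $j\in\Z^d$. Here $\mathsf U$ denotes the uniform law on $[-\frac12,\frac12)^d$. In the \emph{continuous case}, $\nu$ and $x_0$ are arbitrary and $\mathsf U$ is the point mass at $0$. Let $\widetilde P_h$ be the law of $(X_{ik,h}+\sqrt h\,U_i)_{1\le i\le n}$, where the $U_i$ are i.i.d.\ with law $\mathsf U$ and independent of the chain. Thus $\widetilde P_h=P_h$ in the continuous case.

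Fix $\gamma\in(0,1]$, $S\in(2,4]$, $K\ge1$ and a sequence $\lambda_j\to0$. The following conditions are to hold for all $x,y,z$.
\begin{enumerate}
\item[(B1)] $K^{-1}I\le a(x)\le KI$, $|m(x)|\le K$, and $|a(x)-a(y)|+|m(x)-m(y)|\le K|x-y|^\gamma$.
\item[(B2)] $q(x,z)\le\psi(z)$ for a function with $\int(1+|z|)^S\psi(z)\,\nu(dz)\le K$, and
\[
\Big|\int z\,q_x(dz)-\sqrt h\,m(x)\Big|\le Kh^{(1+\gamma)/2},\qquad
\Big|\int zz^\top q_x(dz)-a(x)\Big|\le Kh^{\gamma/2}.
\]
\item[(B3)] $|q(y,z)-q(x,z)|\le\omega(x,z)$ whenever $|y-x|\le\sqrt h\,(1+|z|)$, for a measurable function with $\int(1+|z|)^{S-\gamma}\omega(x,z)\,\nu(dz)\le Kh^{\gamma/2}$.
\item[(B4)] For each $j\ge1$, the $L_1$-distance between $q_x^{*j}*\mathsf U$ and the normal law with the mean and covariance of $q_x^{*j}$ is at most $\lambda_j$.
\end{enumerate}
All functions and measures may depend on $n,k,h$. The positive constants $c,C$ depend only on $d,\gamma,S,K$ and $(\lambda_j)$, and they may differ at each occurrence. Put
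\[
\bar k=\min(k,1/h),\qquad \bar n=nk/\bar k,\qquad
\mathcal R=\sqrt{\bar n/\bar k}+\sqrt{\bar nh^\gamma}+\frac{\bar n\bar k}{(\bar k\log(e\bar n))^{S/2}} .
\]
For $kh\le1$ we have $\bar k=k$ and $\bar n=n$.

\begin{theorem}\label{t1}
Under {\rm(B1)--(B4)} we have $\|\widetilde P_h-Q_h\|_1\le C\mathcal R$ for all $n,k,h$. In particular, if $\gamma=1$ and $S=4$, then $\|\widetilde P_h-Q_h\|_1\le C(1+kh)\sqrt{n/k}$.
\end{theorem}

Adding the noise $\sqrt h\,U_i$ maps $P_h$ to $\widetilde P_h$. In the lattice case, rounding maps $\widetilde P_h$ back to $P_h$. Neither kernel depends on the model, so we obtain the following.

\begin{corollary}\label{cor}
Let a family of models indexed by $\theta\in\Theta$, either all continuous or all lattice, satisfy {\rm(B1)--(B4)} with common constants. Then the Le Cam distance between $(P_{h,\theta})_{\theta\in\Theta}$ and $(Q_{h,\theta})_{\theta\in\Theta}$ is at most $C\mathcal R$.
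\end{corollary}

\begin{remark}
Condition (B3) holds, with a larger $K$, if $|q(x,z)-q(y,z)|\le|x-y|^\gamma\psi(z)$ for all states $x,y$ of the chain. Condition (B4) is a local limit theorem, without a rate, for i.i.d.\ sums. Such a condition is unavoidable, as one sees by taking $n=1$ and $q_x$ independent of $x$. By Lemma \ref{llt}, it holds for uniformly bounded Lebesgue densities. It also holds for lattice laws that give mass at least $1/K$ to $0$ and to each coordinate vector.
\end{remark}

\begin{remark}
Theorem 1 of \cite{KMW} is contained in the case $d=1$, $\gamma=1$, $S=4$. There $q(x,z)=q_0(x,z-\sqrt h\,m(x))$. The function $q_0$ and its pure derivatives up to order three in either variable are dominated by a bounded function $\psi_0(z)$ with eight moments. Let $\Psi_0(z)$ be the integral of $\psi_0$ over the interval with centre $z$ and radius $1+\sup|m|$. Within distance $\sup|m|$ of $z$ we have $q_0+|\partial_zq_0|\le C\Psi_0(z)$. The Landau--Kolmogorov inequality in $x$ then gives $|\partial_xq_0|\le C\Psi_0(z)^{2/3}$. Hence $\psi=C\Psi_0^{2/3}$ dominates $q$ and $|\partial_xq|$. It is bounded, and it has four moments by H\"older's inequality.
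\end{remark}

The next theorem shows that $\mathcal R$ is the right rate.

\begin{theorem}\label{t2}
Given $d,\gamma,S$, there are $K$, $(\lambda_j)$ and $c>0$ with the following property. Suppose that $kh\le1$ or $S\ge2+2\gamma$. Then, for every $n$, some chain of the continuous case satisfies {\rm(B1)--(B4)} with $m=0$, $a=I$, and
\[
\|P_h-Q_h\|_1\ge c\min(1,\mathcal R).
\]
If $kh\le1$, its increments have conditional mean exactly $0$ and conditional covariance exactly $I$.
\end{theorem}

\begin{remark}
This chain has the same $Q_h$ as the Gaussian random walk, for which $P_h=Q_h$. If $\Theta$ contains both, the triangle inequality shows that the Le Cam distance is at least $c\min(1,\mathcal R)$. So Corollary \ref{cor} is sharp too. In the range $kh\le1$, the condition $n/k\to0$ implies convergence uniformly over our class if and only if $\gamma=1$ and $S=4$. When $kh\to\infty$ and $S<2+2\gamma$, we do not claim that the third term of $\mathcal R$ is optimal.
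\end{remark}

The term $\sqrt{n/k}$ is not only a worst case. Theorem 3 of \cite{KMW} shows that convergence fails for a skewed random walk if $n/k$ has a positive limit. We extend this to state dependent models and identify the order.

\begin{theorem}\label{t3}
Assume {\rm(B1)--(B4)} in the continuous case, with $\gamma=1$ and $S=4$. Suppose that the derivatives of $a$ and $m$ up to order three are bounded by $K$. Suppose also that $\int(v\cdot z)^3q_x(dz)\ge1/K$ for some unit vector $v$ and all $x$. If $k\ge C$ and $kh\le c$, then
\[
c\min(1,\sqrt{n/k})\le\|P_h-Q_h\|_1\le C\min(1,\sqrt{n/k}).
\]
\end{theorem}

\section{Proofs}

We first fix notation and collect the known results that we need. From now on space is measured in units of $\sqrt h$ and time in units of $h$. This does not change $L_1$-distances. We keep the letters $a,q,\omega$ for the rescaled functions and put
\[
b(x)=\sqrt h\,m(\sqrt h\,x),\qquad \eta=h^{\gamma/2},\qquad \beta=S/2-1,\qquad\alpha=\min(\beta,\gamma)/5 .
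\]
The chain has the transition operator $Tf(x)=\int f(x+z)\,q_x(dz)$. The diffusion has the generator $L=\frac12a:\nabla^2+b\cdot\nabla$, the semigroup $V_t$ and the density $p_t(x,y)$. The $\gamma$-H\"older constants of $a$ and $b$ are at most $K\eta$ and $K\eta\sqrt h$, and (B3) applies for $|y-x|\le1+|z|$. We often use that $\sqrt h\le t^{-1/2}$ and $\eta\le t^{-\gamma/2}$ for $t\le1/h$.

In the lattice case, let $\Pi f(x)$ be the average of $f$ over the cell containing $x$. In the continuous case, let $\Pi=I$. Then $\Pi$ is symmetric in $L_2(dx)$, $\Pi^2=\Pi$ and $\Pi T=T\Pi$. Under $\widetilde P_h$ the observations form a Markov chain with kernel $\Pi T^k$.

Test functions $f$ are bounded and Borel. We write $\|\cdot\|$ for the supremum norm and for the associated operator norm. Let $\varphi_t$ be the $N(0,tI)$ density, and put
\[
\Gamma_tf=\varphi_t*f,\qquad \M_tf=\big(\Gamma_t|f|^{3/2}\big)^{2/3},\qquad
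[u]_t=|\nabla^2u|+t^{-1/2}|\nabla u|+t^{-1}|u| .
\]
The map $\M_t$ is subadditive, $\Gamma_t|f|\le\M_tf$, and $\M_s\M_t=\M_{s+t}$. Moreover,
\begin{equation}\label{gauss}
\varphi_t(y+z)\le2^{d/2}e^{|z|^2/(2t)}\varphi_{2t}(y),\qquad \varphi_s\le(t/s)^{d/2}\varphi_t\quad(s\le t).
\end{equation}
Hence, for $t\ge1$, the operator $\Pi$ and shifts of length $O(\sqrt t)$ can be absorbed into $C\Gamma_{Ct}$ or $C\M_{Ct}$ by enlarging $C$. We do so without comment.

Under (B1), the following holds for $0<t\le3/h$. We have $\partial_tp_t=L_xp_t$ and
\begin{gather}
C^{-1}\varphi_{t/C}(y-x)\le p_t(x,y)\le C\varphi_{Ct}(y-x),\label{two}\\
|\nabla_x^jp_t(x,y)|\le Ct^{-j/2}\varphi_{Ct}(y-x),\qquad j=1,2,\label{der}\\
|\nabla_x^2p_t(x,y)-\nabla_x^2p_t(x',y)|\le C|x-x'|^\alpha t^{-1-\alpha/2}\{\varphi_{Ct}(y-x)+\varphi_{Ct}(y-x')\},\label{hol}\\
\|V_t(x,\cdot)-N(x,ta(x))\|_1\le C(th)^{\alpha/2}.\label{fro}
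\end{gather}
These are the classical parametrix estimates on the time interval $(0,3]$, written in our units. See \cite[Chapter IV, \S\S11--13]{LSU}, and \cite{MPZ} for the lower bound. We also use the interior $W^{2,3/2}$ estimate \cite[Theorem 9.11]{GT}. After scaling, it states that for $u\in C_b^2$ and $t\le1/h$,
\[
\int_{|y-w|\le\sqrt t}[u]_t^{3/2}\,dy\le C\int_{|y-w|\le2\sqrt t}(|Lu|+t^{-1}|u|)^{3/2}\,dy .
\]
Integrate this against $\varphi_{2At}(w-x)\,dw$ and use \eqref{gauss}. For $A\ge1$ this gives
\begin{equation}\label{cz}
\M_{At}[u]_t\le C\M_{4At}(|Lu|+t^{-1}|u|).
\end{equation}
The semigroup property yields $\partial_t^jV_t=(LV_{t/j})^j$. Together with \eqref{der}, this shows that
\begin{equation}\label{time}
|\partial_t^jV_tf|\le(Cj/t)^j\,\Gamma_{Ct}|f|,\qquad j\ge1 .
\end{equation}

Finally, for $t\ge1$ put $\ell_t=\log(e(t\wedge\bar n))$ and
\[
\kappa_t=t^{-1/2}+\eta+t^{-\beta},\qquad
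\delta_t=t^{-1/2}+\eta+t^{-\beta}(t\wedge\bar n)^{\beta/4},\qquad
\eps_t=t^{-1}+\eta^2+t^{-\beta}\ell_t^{-S/2}.
\]
Then $\kappa_t\le\delta_t$ and $\eps_t\le\delta_t$. Since $t^{-6\beta/5}\le C\eps_t$ and $\ell_t\le\ell_i\log(et/i)$, we have for $1\le i\le t$
\begin{equation}\label{seq}
\delta_t^2+\delta_tt^{-3\beta/5}\le C\eps_t,\qquad
\delta_i\le\frac ti\,\delta_t,\qquad
\eps_i\le\frac ti\log^2\!\Big(\frac{et}i\Big)\eps_t .
\end{equation}

Theorem \ref{t1} rests on two lemmas. The first treats one transition, and the second passes to many transitions. It matters that the exponent $3/5$ exceeds $1/2$.

\begin{lemma}\label{one}
For all integers $1\le t\le1/h$, all $x$ and all Borel sets $A$,
\[
|\Pi T^t(x,A)-V_t(x,A)|\le C\delta_tV_t(x,A)^{3/5}+C\eps_t .
\]
\end{lemma}

\begin{lemma}\label{many}
Let $\delta,\eps>0$. Let $P_i,Q_i$, $1\le i\le N$, be Markov kernels on $\R^d$ with $|P_i(x,A)-Q_i(x,A)|\le\delta Q_i(x,A)^{3/5}+\eps$ for all $i,x,A$. Then the laws of the two $N$-step chains with a common starting point have $L_1$-distance at most $C(\sqrt N\delta+N\eps)$.
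\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $\mathcal R\le1$, so that $\bar n\le\bar k$ and $\bar n\eta^2\le1$. If $kh>1$, insert further observation times so that all gaps lie in $[\bar k/8,\bar k]$. This can only increase the distance, and there are at most $8\bar n$ gaps. By Lemmas \ref{one} and \ref{many} and by \eqref{seq}, the distance is at most
\[
C\big(\sqrt{\bar n}\,\delta_{\bar k}+\bar n\eps_{\bar k}\big)
\le C\Big(\sqrt{\bar n/\bar k}+\sqrt{\bar n}\,\eta+\bar n^{3/4}\bar k^{-\beta}+\bar n\bar k^{-\beta}(\log(e\bar n))^{-S/2}\Big)\le C\mathcal R .
\]
The last assertion follows from $\bar nh\le\bar n/\bar k=(n/k)\max(1,kh)^2$.
\end{proof}

Most of the work lies in Lemma \ref{one}. We prepare it by four lemmas, which use some estimates from Section \ref{tech}. Put
\[
D_t=\Pi(T^t-V_t),\qquad H_r=\Pi(T-V_1)V_r .
\]
For integers $1\le j<t$ we have $T^t-V_t=T^{t-j}(T^j-V_j)+\sum_{r=j}^{t-1}T^{t-1-r}(T-V_1)V_r$. Since $\Pi T^i=(\Pi V_i+D_i)\Pi$ and $D_0=0$, it follows that
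\begin{equation}\label{volt}
D_t=\Pi V_{t-j}D_j+\Pi\sum_{r=j}^{t-1}V_{t-1-r}H_r+D_{t-j}D_j+\sum_{r=j}^{t-2}D_{t-1-r}H_r .
\end{equation}
We will estimate the first two terms directly. For a large fixed $j$, the last two terms act as a contraction.

\begin{lemma}\label{lH}
Let $C_0$ be a sufficiently large constant. If $i,r\ge1$ and $t=i+r+1\le1/h$, then
\[
\M_{C_0i}H_rf\le Cr^{-1-\alpha/2}\big(\M_{C_0t}f+t^{-3\beta/5}\|f\|\big),
\]
where $C$ may depend on $C_0$. Moreover, $\|H_r\|\le Cr^{-1-\alpha/2}$ for $1\le r\le1/h$.
\end{lemma}

\begin{proof}
The second order Taylor remainder of $u$ at $y$ with increment $z$ is
\[
R_zu(y)=\int_0^1(1-\theta)\,z^\top\{\nabla^2u(y+\theta z)-\nabla^2u(y)\}z\,d\theta .
\]
By (B2), $(T-I-L)u(y)$ differs from $\int R_zu(y)\,q_y(dz)$ by at most $C\eta[u]_r(y)$. By \eqref{time},
\begin{equation}\label{gr}
g_r:=(V_1-I-L)V_rf\qquad\text{satisfies}\qquad|g_r|\le Cr^{-2}\Gamma_{Cr}|f| .
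\end{equation}
Take $u=V_rf$ and use \eqref{two}--\eqref{hol}. We obtain $|H_rf|\le Cr^{-1-\alpha/2}(I+J)\Gamma_{Cr}|f|$, where
\begin{equation}\label{J}
Jg(y)=\int_0^1\!\!\int(1+|z|)^{2+\alpha}g(y+\theta z)\psi(z)\,\nu(dz)\,d\theta .
\end{equation}
The operator $J$ is convolution with a measure of mass at most $K$. This gives the bound for $\|H_r\|$. Convolutions commute, and $t/2\le C_0i+Cr\le C_0t$ if $C_0\ge C$. So Jensen's inequality gives
\[
\Gamma_{C_0i}|H_rf|^{3/2}\le C\big(r^{-1-\alpha/2}\big)^{3/2}\,\Gamma_{C_0t}(I+J)|f|^{3/2}.
\]
Now apply Lemma \ref{weights}.
\end{proof}

\begin{lemma}\label{lF}
If $8\le t\le1/h$ and $1\le j\le t/4$, then
\[
\Big|\sum_{r=j}^{t-1}V_{t-1-r}H_rf\Big|\le C\big(\delta_t\M_{Ct}f+\eps_t\|f\|\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lH}, the term $r=t-1$ is at most $C\eps_t\|f\|$. In the other terms $i:=t-1-r\ge1$. Put
\[
B_2u(y)=\int_{|z|>\sqrt t}u(y+z)\,q_y(dz),\qquad B_1=T-I-L-B_2 .
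\]
Then $H_rf=\Pi B_1V_rf+\Pi B_2V_rf-\Pi g_r$. We treat the three parts in reverse order.

\emph{The terms with $g_r$.} For $r>t/2$, \eqref{gr} gives $|V_i\Pi g_r|\le Ct^{-2}\M_{Ct}f$. For $r\le t/2$ write $V_i\Pi g_r=g_{t-1}+V_i(\Pi-I)g_r$. By Lemma \ref{bracket}, this is at most $C(t^{-2}+\kappa_tr^{-2})\M_{Ct}f$ in absolute value. The sum over $r$ is at most $C\kappa_t\M_{Ct}f$.

\emph{The terms with $B_2$.} Put $\Lambda^2=\beta\ell_t/2$. Use \eqref{gauss} for $|z|\le\Lambda\sqrt t$, and the supremum norm for the other $z$. Markov's inequality gives
\[
|V_i\Pi B_2V_rf|\le C\int_{|z|>\sqrt t}\Gamma_{Ct}|f|(\cdot+z)\,\psi(z)\,\nu(dz)
\le Ct^{-S/2}\big(e^{\Lambda^2/2}\Gamma_{Ct}|f|+\Lambda^{-S}\|f\|\big).
\]
There are at most $t$ terms, so their sum is at most $C(\delta_t\M_{Ct}f+\eps_t\|f\|)$.

\emph{The terms with $B_1$.} By Taylor's formula, (B2) and Markov's inequality,
\begin{equation}\label{B1}
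\Big|B_1u(y)-\int_{|z|\le\sqrt t}R_zu(y)\,q_y(dz)\Big|\le C\kappa_t[u]_t(y).
\end{equation}
Let $\rho=\Pi p_s(x,\cdot)$, so that $V_s\Pi g(x)=\int\rho g\,dy$. A shift of $y$ gives
\[
\int\rho(y)R_zu(y)q(y,z)\,dy=\int_0^1\!(1-\theta)\!\int\{\rho(y-\theta z)q(y-\theta z,z)-\rho(y)q(y,z)\}\,z^\top\nabla^2u(y)z\,dy\,d\theta .
\]
Hence, by Lemma \ref{bracket}, for $1\le s\le t$, $R\le2\sqrt s$ and $u\in C_b^2$,
\begin{equation}\label{core}
\Big|V_s\Pi\int_{|z|\le R}R_zu(\cdot)\,q(\cdot,z)\,\nu(dz)\Big|\le C\kappa_s\M_{Cs}(\nabla^2u).
\end{equation}

First let $r>t/2$ and $u=V_rf$. Then $[u]_t\le Ct^{-1}\Gamma_{Ct}|f|$. Apply \eqref{core} with $s=i$ and $R=\sqrt i$. For $\sqrt i<|z|\le\sqrt t$ use $|R_zu|\le C|z|^2t^{-1}\Gamma_{Ct}|f|$ and $\int_{|z|>\sqrt i}|z|^2\psi\,d\nu\le Ki^{-\beta}$. With \eqref{B1} we get
\[
|V_i\Pi B_1V_rf|\le C\kappa_it^{-1}\M_{Ct}f .
\]
Since $\kappa_i\le2(t/i)^{1/2}\kappa_t$, these terms add up to at most $C\kappa_t\M_{Ct}f$.

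For $j\le r\le r_0:=\lfloor t/2\rfloor$ a termwise bound would lose a factor $\log t$, so we sum by parts. Put $u_r=\sum_{l=j}^rV_lf$. Then
\[
Lu_r=V_{r+1}f-V_jf-\sum_{l=j}^rg_l .
\]
So \eqref{cz} and \eqref{gr} give $\M_{Ct}[u_r]_t\le C\M_{Ct}f$. By \eqref{B1} and \eqref{core}, the function $w_r=V_{t/4}\Pi B_1u_r$ satisfies $|w_r|\le C\kappa_t\M_{Ct}f$. With $s_r=3t/4-1-r\ge t/8$ we have
\[
\sum_{r=j}^{r_0}V_{t-1-r}\Pi B_1V_rf=V_{s_{r_0}}w_{r_0}+\sum_{r=j}^{r_0-1}(V_{s_r}-V_{s_{r+1}})w_r .
\]
By \eqref{time}, $|(V_{s_r}-V_{s_{r+1}})w_r|\le Ct^{-1}\Gamma_{Ct}|w_r|$. So this sum is also at most $C\kappa_t\M_{Ct}f$ in absolute value.
\end{proof}

In the next lemma only the constants $C_j$ depend on $j$.

\begin{lemma}\label{lD}
Let $4j\le t\le1/h$ and $K\eta\le1/j$. Let $C_0$ be a sufficiently large constant, independent of $j$. Then
\begin{align}
\|D_j\|&\le\lambda_j+Cj^{-1/2}+C_jh^{\alpha/2},\label{D1}\\
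|V_{t-j}D_jf|&\le C_j\big(\delta_t\M_{Ct}f+\eps_t\|f\|\big),\label{D2}\\
\M_{C_0(t-j)}D_jf&\le\|D_j\|^{1/3}\big(C\M_{C_0t}f+C_jt^{-S/3}\|f\|\big).\label{D3}
\end{align}
\end{lemma}

\begin{proof}
In the lattice case $D_j(x,\cdot)$ depends only on the cell of $x$, so for \eqref{D1} we may take $x\in\Z^d$. Applying (B3) along steps of length at most one gives $\|q_y-q_x\|_1\le K\eta(1+|y-x|)$. Hence $\Pi T^j(x,\cdot)$ is within $C_j\eta$ of the translate of $q_x^{*j}*\mathsf U$ by $x$. By (B4) and (B2), this translate is within $\lambda_j+C_j\eta$ of $N(x,ja(x))$. By \eqref{der} and \eqref{fro}, $\Pi V_j(x,\cdot)$ is within $Cj^{-1/2}+C(jh)^{\alpha/2}$ of the same normal law. This proves \eqref{D1}.

Iterating Lemma \ref{weights} with $\vartheta=1/j$, we get for $g\ge0$, $s\ge1$ and $l\le j$
\begin{equation}\label{iter}
\Gamma_sT^lg+\Gamma_s\Pi T^lg\le C\Gamma_sg+C_js^{-S/2}\|g\| .
\end{equation}
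By H\"older's inequality, $|D_jf|^{3/2}\le\|D_j\|^{1/2}(\Pi T^j+\Pi V_j)|f|^{3/2}$. Now \eqref{D3} follows from \eqref{iter} and from $\Pi V_jg\le C\Gamma_{Cj}g$.

For \eqref{D2} put $s=t-j$ and write
\[
V_sD_jf=\sum_{l=0}^{j-1}V_s\Pi(T-I)T^lf-V_s(\Pi-I)(V_j-I)f-(V_t-V_s)f .
\]
By Lemma \ref{bracket} and \eqref{time}, the last two terms are bounded by $C_j\kappa_t\M_{Ct}f$. In $V_s\Pi(T-I)g$, treat the jumps $|z|\le\sqrt s$ by the shift $y\mapsto y-z$ and Lemma \ref{bracket} with $\theta=1$. Treat the other jumps by Markov's inequality. This gives
\[
|V_s\Pi(T-I)g|\le C\kappa_t\M_{Ct}g+Ct^{-S/2}\|g\| .
\]
Insert $g=T^lf$. By Jensen's inequality and \eqref{iter}, $\M_{Ct}T^lf\le C\M_{Ct}f+C_jt^{-S/3}\|f\|$. Since $S/3>3\beta/5$, \eqref{seq} completes the proof.
\end{proof}

\begin{lemma}\label{lE}
For integers $1\le t\le1/h$, the operator $E_t=\Pi T^t-V_t$ satisfies
\[
|E_tf|\le C\big(\delta_t\M_{Ct}f+\eps_t\|f\|\big).
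\]
\end{lemma}

\begin{proof}
By \eqref{der}, $|(E_t-D_t)f|=|(\Pi-I)V_tf|\le Ct^{-1/2}\Gamma_{Ct}|f|$. So it suffices to treat $D_t$. Fix a large $C_0$, independent of $j$, and put $\N_tf=\delta_t\M_{C_0t}f+\eps_t\|f\|$. We show by induction on $t$ that $|D_tf|\le A\,\N_tf$ for all $f$, with a constant $A$ chosen below.

Suppose that this holds for all smaller times, and that $t_0\le t\le1/h$, where $t_0=t_0(j)$ is large. Note that then $h\le1/t_0$. By Lemma \ref{lF} and \eqref{D2}, the first two terms of \eqref{volt} contribute at most $C_j\N_tf$. For large $t_0$ the factor $C_jt^{-S/3}$ in \eqref{D3} is at most $t^{-3\beta/5}$. So \eqref{D3} and \eqref{seq} give
\[
\N_{t-j}(D_jf)\le C\|D_j\|^{1/3}\N_tf .
\]
With $i=t-1-r$, Lemma \ref{lH} and \eqref{seq} give
\[
\sum_{r=j}^{t-2}\N_i(H_rf)\le C\,\N_tf\sum_{r=j}^{t-2}r^{-1-\alpha/2}\,\frac ti\log^2\frac{et}i
\le C\big(j^{-\alpha/2}+t^{-\alpha/2}\log^3t\big)\N_tf .
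\]
Since $t\ge j$, the induction hypothesis and \eqref{volt} yield
\[
|D_tf|\le\big\{C_j+AC\big(\|D_j\|^{1/3}+j^{-\alpha/4}\big)\big\}\N_tf .
\]
By \eqref{D1} we can choose first $j$ and then $t_0$ so that $C(\|D_j\|^{1/3}+j^{-\alpha/4})\le1/2$ whenever $h\le1/t_0$. Put $A=2\max(C_j,t_0)$. This closes the induction step. For $t<t_0$ the claim holds because $\|D_t\|\le2\le A\eps_t$.
\end{proof}

The Gaussian kernel in Lemma \ref{lE} may have much heavier tails than $p_t$. We remove this defect by cutting the time interval into a fixed number of pieces.

\begin{proof}[Proof of Lemma \ref{one}]
Let $N$ be a large fixed integer. For $t<N$ the claim is trivial, because $\eps_t\ge1/t$. Otherwise choose integers $0=t_0<\dots<t_N=t$ with $s_i=t_i-t_{i-1}\in[t/(2N),2t/N]$. With $E_0:=0$, telescoping gives
\[
E_t=\sum_{i=1}^NV_{t_{i-1}}E_{s_i}V_{t-t_i}+\sum_{i=1}^NE_{t_{i-1}}E_{s_i}V_{t-t_i}.
\]
Lemma \ref{lE} implies $\|E_s\|\le C\delta_s$. So the second sum has norm at most $C_N\delta_t^2\le C_N\eps_t$.

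Let $f=1_A$. By the lower bound in \eqref{two}, there is a constant $C_1\ge1$, independent of $N$, such that $\M_{Cs}g\le C(V_{C_1s}g)^{2/3}$ for $0\le g\le1$ and $C_1s\le1/h$. Choose $N$ so that $2C_1/N\le c_0$, with $c_0$ from Lemma \ref{back}. Then Lemma \ref{lE}, Jensen's inequality and Lemma \ref{back} give
\[
|V_{t_{i-1}}E_{s_i}V_{t-t_i}f|\le C_N\delta_t\big(V_{t+(C_1-1)s_i}f\big)^{2/3}+C_N\eps_t\le C_N\delta_t(V_tf)^{3/5}+C_N\eps_t .
\]
Summation over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
We may assume $\eps\le1/10$. Fix $i$ and $x$, and write $P,Q$ for the two measures. In the Lebesgue decomposition $P=(1+w)Q+P^\perp$, the singular part has mass at most $\eps$. Put $F(\lambda)=\int(|w|-\lambda)_+\,dQ$. Apply the hypothesis to the sets $\{w>\lambda\}$ and $\{w<-\lambda\}$, after removing a $Q$-null set that carries $P^\perp$. This gives
\[
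F(\lambda)\le2\sup_{0\le v\le1}(\delta v^{3/5}-\lambda v)+2\eps\le2\min(\delta,\delta^{5/2}\lambda^{-3/2})+2\eps .
\]
Let $\lambda_*$ be the least $\lambda\ge0$ with $F(\lambda)\le4\eps$, and let $\bar w$ be $w$ clipped at $\pm\lambda_*$. For $\lambda<\lambda_*$ we have $2\eps\le F(\lambda)/2$. Hence
\[
\int\bar w^2\,dQ\le2\int_0^{\lambda_*}F(\lambda)\,d\lambda\le8\int_0^\infty\min(\delta,\delta^{5/2}\lambda^{-3/2})\,d\lambda=24\delta^2 .
\]
The nonnegative measure $(1+\bar w)Q$ is within $5\eps$ of $P$. Its normalization $\widehat P$ therefore satisfies
\[
\|\widehat P-P\|_1\le10\eps,\qquad\int(d\widehat P/dQ)^2\,dQ\le1+96\delta^2 .
\]
We can choose $w$ jointly measurable, so this construction defines Markov kernels $\widehat P_i$. Replacing each $P_i$ by $\widehat P_i$ changes the joint law by at most $10N\eps$. By successive conditioning, the likelihood ratio of the new chain with respect to the $Q$-chain has second moment at most $(1+96\delta^2)^N$. So these two chains have distance at most $\min\{2,(e^{96N\delta^2}-1)^{1/2}\}\le C\sqrt N\delta$.
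\end{proof}

For the lower bounds we need one more lemma. It concerns the continuous case.

\begin{lemma}\label{test}
Let $g(x,y)$ be measurable with $|g|\le1$. If $\int g(x,y)\,(T^k-V_k)(x,dy)\ge\delta>0$ for all $x$, then $\|P_h-Q_h\|_1\ge c\min(1,\sqrt n\,\delta)$.
\end{lemma}

\begin{proof}
Given observations $x_1,\dots,x_n$, toss independent coins with success probabilities
\[
\frac12+\frac14\Big(g(x_{i-1},x_i)-\int g(x_{i-1},y)\,V_k(x_{i-1},dy)\Big),\qquad1\le i\le n .
\]
Condition on the first $i-1$ observations and coins. Then the $i$th coin has success probability $1/2$ under $Q_h$, and at least $1/2+\delta/4$ under $P_h$. So the number of successes is $\mathrm{Bin}(n,1/2)$ under $Q_h$, and it stochastically dominates $\mathrm{Bin}(n,1/2+\delta/4)$ under $P_h$. By Stirling's formula, $p\mapsto\Pr\{\mathrm{Bin}(n,p)>n/2\}$ has derivative at least $c\sqrt n$ for $|p-1/2|\le1/(4\sqrt n)$. The claim follows.
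\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may take $d=1$, since independent Gaussian coordinates can be added. All examples below have uniformly bounded Lebesgue densities, so (B4) follows from Lemma \ref{llt}. For $kh\le1$ we give one example for each term of $\mathcal R$.

\emph{First term.} Let the $\zeta_l+1$ be i.i.d.\ standard exponential. Put $\theta=k^{-1/2}$ and $g(x,y)=-\sin(\theta(y-x))$. The mean of $g$ under $V_k(x,\cdot)$ is $0$. Under $T^k(x,\cdot)$ it is
\[
(1+\theta^2)^{-k/2}\sin\big(k(\theta-\arctan\theta)\big)\ge e^{-1/2}\sin(\theta/6),
\]
because $\theta^3/6\le\theta-\arctan\theta\le\theta^3/3$. Lemma \ref{test} gives the lower bound $c\min(1,\sqrt{n/k})$.

\emph{Second term.} We may assume $k\ge2$, since the first example settles $k=1$. Let $\chi$ be the fourth derivative of $\varphi_{1/2}$, and choose $c_1>0$ with $c_1|\chi|\le\varphi_1/2$. In the rescaled units put
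\[
q(x,z)=\varphi_1(z)+c_1\eta\cos(x)\chi(z).
\]
This density has mean $0$ and variance $1$, and (B3) holds with $\omega=\eta\varphi_1$. We have $V_1\cos=e^{-1/2}\cos$ and $T\cos=e^{-1/2}\cos+c_1e^{-1/4}\eta\cos^2$. Moreover, $T\cos^2\ge\frac12\Gamma_1\cos^2\ge c$. Keeping only the last summand below, we get
\[
(T^k-V_k)\cos=c_1e^{-1/4}\eta\sum_{l=0}^{k-1}e^{-(k-1-l)/2}\,T^l\cos^2\ge c\eta .
\]
Lemma \ref{test} gives the lower bound $c\min(1,\sqrt n\,\eta)$.

\emph{Third term.} For a large constant $A=A(S)$ put $u=A\sqrt{\log(en)}$, $R=2u\sqrt k$, $\pi=R^{-S}$ and $\sigma^2=1-\pi R^2\ge1/2$. Let the increments be i.i.d.\ copies of $\sigma Z+R\xi$. Here $Z$ is standard normal, and $\xi$ is independent of $Z$, equal to $\pm1$ with probability $\pi/2$ each and to $0$ otherwise. The variance is $1$ and the $S$th moment is bounded.

Let $p_0$ and $p_1$ be the probabilities, under $Q_h$ and $P_h$, that a given observed increment exceeds $u\sqrt k$ in absolute value. Since $1/\sigma-1\le1-\sigma^2=4k\pi u^2$, we have $\Pr(|\sigma Z|>u)\ge p_0-8k\pi u^3\varphi_1(u)$. Consider the events that none, or exactly one, of the $k$ variables $\xi$ is nonzero. For large $A$ they give
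\[
p_1\ge(1-k\pi)\big(p_0-8k\pi u^3\varphi_1(u)+k\pi/2\big)\ge p_0+k\pi/4 .
\]
For large $A$ we also have $np_0\le1/2$. Therefore
\[
\|P_h-Q_h\|_1\ge(1-p_0)^n-(1-p_1)^n\ge\tfrac12\big(1-(1-k\pi/4)^n\big)\ge c\min(1,nk\pi).
\]
Here $nk\pi$ is $(2A)^{-S}$ times the third term of $\mathcal R$.

Finally, let $kh>1$ and $S\ge2+2\gamma$. Then $\min(1,\mathcal R)\le3\min(1,\sqrt{\bar nh^\gamma})$. Take i.i.d.\ $N(h^{(1+\gamma)/2},1)$ increments, as (B2) permits. The last observation is normal under both laws, with the same variance. The means differ by $\sqrt{\bar nh^\gamma}$ standard deviations, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The upper bound is Theorem \ref{t1}. For the lower bound we return to the original coefficients $a,m$. Start the chain at $x$ and put $Z_l=(X_{l,h}-x)/\sqrt{kh}$. Then $E|Z_l|^2\le C$ for $l\le k$. With time measured in units of $kh$, the corresponding diffusion has the coefficients $a(x+\sqrt{kh}\,y)$ and $\sqrt{kh}\,m(x+\sqrt{kh}\,y)$.

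Let $u(t,y)$ solve its backward equation with initial value $f(y)=-\sin(\theta v\cdot y)$, where $\theta\in(0,1]$ is fixed below. By the Schauder estimate for the Cauchy problem \cite[Theorem IV.5.1]{LSU}, $\partial_t^2u$ and the space derivatives of $u$ up to order four are bounded by $C$ on $[0,1]\times\R^d$. Put $t_l=1-(l+1)/k$. Taylor's formula and (B2) give
\begin{align*}
\sqrt k\,\{Ef(Z_k)-u(1,0)\}&=\sqrt k\sum_{l=0}^{k-1}E\{u(t_l,Z_{l+1})-u(t_l+1/k,Z_l)\}\\
&=\frac1{6k}\sum_{l=0}^{k-1}E\,(\zeta_{l+1}\cdot\nabla)^3u(t_l,Z_l)+O\big(\sqrt{kh}+k^{-1/2}\big).
\end{align*}
Let $u^0(t,y)=\exp(-t\theta^2v^\top a(x)v/2)f(y)$. Duhamel's formula gives $|u-u^0|\le C\sqrt{kh}\,(1+|y|)$. The fourth derivatives are bounded, so by interpolation $\nabla^3(u-u^0)\to0$ on bounded sets as $kh\to0$, uniformly in $t$, $x$ and the model. We may thus replace $u$ by $u^0$ in the last sum, with an error that tends to $0$ as $kh\to0$. After this replacement the $l$th summand equals
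\[
\theta^3e^{-t_l\theta^2v^\top a(x)v/2}\,E\big[(v\cdot\zeta_{l+1})^3\cos(\theta v\cdot Z_l)\big].
\]
The expectation is at least $1/K-C\theta^2$. Fix $\theta$ so that this is at least $1/(2K)$. For $k\ge C$ and $kh\le c$ we obtain $Ef(Z_k)-u(1,0)\ge ck^{-1/2}$ for every $x$. Now apply Lemma \ref{test}.
\end{proof}

\section{Some technical lemmas}\label{tech}

We keep the rescaled units and the notation of the previous section. The density $p_s(x,y)$ need not be differentiable in $y$. The first lemma is a substitute for this derivative.

\begin{lemma}\label{shift}
For $1\le s\le1/h$ and $|v|\le(2+\sqrt d)\sqrt s$,
\[
\int|p_s(x,y-v)-p_s(x,y)|\,|f(y)|\,dy\le C\big(|v|s^{-1/2}+\eta|v|^\gamma\big)\M_{Cs}f(x).
\]
\end{lemma}

\begin{proof}
Let $\tau f=f(\cdot+v)$. We may multiply $f$ by a sign, so it suffices to bound $|V_s(\tau f-f)(x)|$ by the right-hand side. By dominated convergence we may assume first that $f$ is continuous, and then that $f=V_\sigma f_0$ with $f_0$ bounded and $0<\sigma\le1$. Then
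\[
u=\int_0^s(1-r/s)V_rf\,dr,\qquad w=\frac1s\int_0^sV_rf\,dr
\]
belong to $C_b^2$, and $Lu=w-f$. By \eqref{two}, \eqref{der} and \eqref{cz},
\[
\M_{Cs}[u]_s+\sqrt s\,\M_{Cs}(\nabla w)\le C\M_{Cs}f .
\]
We apply $V_s$ to the identity
\[
\tau f-f=(\tau w-w)-L(\tau u-u)-(\tau Lu-L\tau u).
\]
The first term contributes at most $C|v|\M_{Cs}(\nabla w)$. On $C_b^2$ we have $V_sL=\partial_sV_s$ by It\^o's formula. So, by \eqref{time}, the second term contributes at most $C|v|s^{-1}\M_{Cs}(\nabla u)\le C|v|s^{-1/2}\M_{Cs}[u]_s$. For the third term, the H\"older continuity of $a$ and $b$ gives $|\tau Lu-L\tau u|\le C\eta|v|^\gamma\tau[u]_s$. These three bounds prove the lemma.
\end{proof}

\begin{lemma}\label{bracket}
Let $1\le s\le1/h$, $\theta\in[0,1]$ and $\rho=\Pi p_s(x,\cdot)$. Then $|V_s(\Pi-I)f|\le C\kappa_s\M_{Cs}f$, and
\[
\int_{|z|\le2\sqrt s}(1+|z|)^2\int|\rho(y-\theta z)q(y-\theta z,z)-\rho(y)q(y,z)|\,|f(y)|\,dy\,\nu(dz)\le C\kappa_s\M_{Cs}f(x).
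\]
\end{lemma}

\begin{proof}
In the lattice case $|\rho(y-v)-p_s(x,y)|\le\int_{[-1,1]^d}|p_s(x,y-v+w)-p_s(x,y)|\,dw$. So in both cases Lemma \ref{shift} gives, for $|v|\le2\sqrt s$,
\begin{equation}\label{rho}
\int|\rho(y-v)-p_s(x,y)|\,|f(y)|\,dy\le C\{(1+|v|)s^{-1/2}+\eta(1+|v|)^\gamma\}\M_{Cs}f(x).
\end{equation}
With $v=0$ this is the first claim. The difference in the second claim is at most
\[
C\varphi_{Cs}(y-x)\,\omega(y,z)+\psi(z)\,|\rho(y-\theta z)-\rho(y)| .
\]
For the last term use \eqref{rho} with $v=\theta z$ and with $v=0$. For $|z|\le2\sqrt s$ we have
\begin{align*}
s^{-1/2}(1+|z|)^3&\le C(s^{-1/2}+s^{-\beta})(1+|z|)^S,\\
(1+|z|)^{2+\gamma}&\le C(1+s^{\gamma/2-\beta})(1+|z|)^S .
\end{align*}
Since $\eta(1+s^{\gamma/2-\beta})\le\kappa_s$, integration in $z$ with (B2) and (B3) proves the second claim.
\end{proof}

In the next lemma it is essential that the Gaussian variance is the same on both sides. The operator $J$ was defined in \eqref{J}.

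\begin{lemma}\label{weights}
For bounded $g\ge0$, $t\ge1$ and $0<\vartheta\le1$,
\begin{align*}
\Gamma_tTg&\le e^\vartheta(1+K\eta)\Gamma_tg+C\vartheta^{-S}t^{-S/2}\|g\|,\\
\Gamma_t\Pi g&\le C\Gamma_tg+Ct^{-S/2}\|g\|,\\
\Gamma_tJg&\le C\Gamma_tg+Ct^{-9\beta/10}\|g\| .
\end{align*}
\end{lemma}

\begin{proof}
We evaluate both sides at $x$. Call a jump from $y$ to $y+z$ short if
\[
|z|\big(1+|y-x|/\sqrt t\,\big)\le\vartheta\sqrt t .
\]
For such a jump $\varphi_t(y-x)\le e^\vartheta\varphi_t(y+z-x)$. Substitute $w=y+z$ and use (B3). The short jumps of $T$ then contribute at most
\[
e^\vartheta\int\varphi_t(w-x)g(w)\int q(w-z,z)\,\nu(dz)\,dw\le e^\vartheta(1+K\eta)\Gamma_tg(x).
\]
By Markov's inequality, the other jumps contribute at most
\[
K\vartheta^{-S}t^{-S/2}\|g\|\int\varphi_t(y-x)\big(1+|y-x|/\sqrt t\,\big)^S\,dy .
\]
This proves the first inequality. The other two follow in the same way with $\vartheta=1$. Indeed, $\Pi$ preserves Lebesgue measure and has bounded jumps. The operator $J$ is convolution with a measure whose mass and moment of order $9\beta/5\le S-2-\alpha$ are at most $K$.
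\end{proof}

\begin{lemma}\label{back}
There is $c_0\in(0,1]$ such that $V_{t+r}f\le C(V_tf)^{9/10}$ whenever $0\le f\le1$, $0<t\le1/h$ and $0\le r\le c_0t$.
\end{lemma}

\begin{proof}
Fix $x$ and put $F(s)=V_sf(x)$. By \eqref{two}, there is a constant $A\ge4$ with $p_\sigma\le Ap_{A\sigma}$ for $A\sigma\le1/h$. For $s\in[t/2,t)$ take $\sigma=(t-s)/(A-1)$. Then
\[
F(s)=V_{s-\sigma}V_\sigma f(x)\le AV_{s-\sigma+A\sigma}f(x)=AF(t).
\]
By \eqref{time}, $|F^{(j)}(s)|\le j!\,(C/s)^j$. So $F$ extends holomorphically to a disc $|s-t|<c_1t$, on which $|F|\le2$. Here $c_1\le1/2$ is a constant.

Remove the radius $(t-c_1t,t]$ from this disc. For $0<r<c_1t$, let $\mu$ be the harmonic measure of this slit as seen from $t+r$. The two-constants theorem \cite[Section 4.3]{Ra} gives
\[
F(t+r)\le(AF(t))^\mu\,2^{1-\mu}.
\]
The number $\mu$ depends only on $r/t$. It tends to $1$ as $r/t\to0$, because the tip of the slit is a regular boundary point. Choose $c_0$ so that $\mu\ge9/10$ for $r\le c_0t$, and use $F(t)\le1$.
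\end{proof}

The last lemma is a uniform version of the classical local limit theorem.

\begin{lemma}\label{llt}
Assume {\rm(B2)}. In the continuous case, suppose that $\nu$ is Lebesgue measure and $q\le K$. In the lattice case, suppose that $q(x,z)\ge1/K$ for $z=0$ and for the $d$ coordinate vectors $z$. Then {\rm(B4)} holds with a sequence $(\lambda_j)$ that depends only on $d,S,K$.
\end{lemma}

\begin{proof}
Let $\hat q_x$ be the characteristic function of $q_x$. We claim that
\[
1-|\hat q_x(\theta)|=\min_{s\in\R}\int\{1-\cos(\theta\cdot z-s)\}\,q_x(dz)\ge c\min(1,|\theta|^2),
\]
for $\theta\in\R^d$ in the continuous case and for $\theta\in[-\pi,\pi]^d$ in the lattice case. In the lattice case this follows from the $d+1$ given atoms. In the continuous case the ball of radius $2K$ has mass at least $1/2$. The points of this ball at which $\theta\cdot z-s$ is within $c_1\min(1,|\theta|)$ of $2\pi\Z$ form a set of volume at most $Cc_1$. For small $c_1$ this set has mass at most $1/4$, which proves the claim. In particular, the covariance matrices are bounded below.

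Now choose for each $j$ any law $q_x$ from any such model, and standardize its $j$-fold convolution. By Lyapunov's theorem, the characteristic functions converge pointwise to the standard normal one. They are bounded by $e^{-c|\theta|^2}$ for $|\theta|\le c\sqrt j$. By the claim and Plancherel's identity, the rest of the Fourier inversion integral is at most $Cj^{d/2}(1-c)^{j-2}$. Hence the densities, after smoothing by $\mathsf U$, converge pointwise to the standard normal density. By Scheff\'e's lemma they converge in $L_1$. Since the laws were chosen arbitrarily, the convergence is uniform.
\end{proof}

\end{document}
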